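\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Ot}{\widetilde O}
\newcommand{\Diam}{\textsc{Diameter}}
\newcommand{\one}{\mathbf 1}

\title{Diameter Two Beyond Three-Dimensional Unit-Cube Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the dimensions in which a combinatorial algorithm can test the diameter of a unit-cube graph against a fixed threshold in truly subquadratic time.
Zhang gave such an algorithm in $\R^3$ for every threshold.
We show that, under the combinatorial clique hypothesis, none exists in $\R^4$ for any threshold $\Delta\ge2$.
Algebraic methods overcome this barrier at threshold two: whether $n$ axis-aligned unit cubes in $\R^4$ have diameter at most two can be decided in $O(n^{2-\varepsilon})$ time, although the radius-two neighbourhoods have unbounded VC-dimension.
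The main ingredient is a linear bound on the number of approximate neighbourhood types generated by three coordinate planes, which reduces the problem to the thin matrix products of Alman and Vassilevska Williams.
Finally, we prove quadratic lower bounds for diameter two in a fixed dimension under the Strong Exponential Time Hypothesis.
They hold for unit balls in $\R^7$, and for unit cubes in $\R^3$ once arbitrarily small rotations are allowed.
\end{abstract}

\section{Introduction}

An intersection graph has diameter at most $\Delta$ if any two of its objects are joined by a chain of at most $\Delta$ intersections.
The problem \Diam-$\Delta$ is to test this, given the $n$ objects.
For axis-aligned cubes in a fixed dimension, range searching solves it in near-quadratic time.
The basic question is when the exponent can be lowered.

In the plane, Chan, Chang, Gao, Kisfaludi-Bak, Le, and Zheng~\cite{chan2025} obtained truly subquadratic algorithms for unit disks and for squares.
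The same authors then asked for the complexity of \Diam-$\Delta$ for unit cubes and unit balls in every constant dimension~\cite{chan2026}.
For unit cubes in $\R^3$, they solved \Diam-2 in near-linear time and \Diam-3 in truly subquadratic time.
Zhang~\cite{zhang} extended the subquadratic bound to every fixed threshold by bounding the VC-dimension of fixed-radius neighbourhoods.
On the other side, \Diam-3 needs essentially quadratic time under the Orthogonal Vectors hypothesis for unit cubes in $\R^4$ and for unit balls in $\R^3$~\cite{chan2026}.

Threshold two is much less understood.
Bringmann, Kisfaludi-Bak, K\"unnemann, Nusser, and Parsaeian~\cite{bringmann} derived a quadratic lower bound for unit cubes in $\R^{12}$ from a hyperclique hypothesis, and the dimension was lowered to ten in~\cite{chan2026}.
Fischer~\cite{fischerhyper} has since refuted the hyperclique hypothesis.
The other bounds in~\cite{chan2026}, for unit cubes in $\R^6$ and unit balls in $\R^7$, apply only to combinatorial algorithms.
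For unit cubes in dimensions four and five, that paper gives neither a lower bound nor a subquadratic algorithm.

\paragraph*{Our results.}
The \emph{unit-cube graph} of a finite set $V\subset\R^d$ joins two distinct centres when their $\ell_\infty$ distance is at most one.
The \emph{unit-ball graph} uses the Euclidean distance instead.
Write $N^2[v]$ for the set of vertices at graph distance at most two from $v$, and let $\Ot$ suppress polylogarithmic factors.
Our first result is an algorithm in four dimensions.

\begin{theorem}\label{thm:alg}
There is a constant $\varepsilon>0$ such that, given $n$ centres in $\R^4$, the sizes $|N^2[v]|$ of all radius-two neighbourhoods in their unit-cube graph can be computed in $O(n^{2-\varepsilon})$ time on the real RAM.
In particular, \Diam-$2$ can be decided in this time.
\end{theorem}

By the lower bound of~\cite{chan2026}, threshold two cannot be replaced by three unless the Orthogonal Vectors hypothesis fails.
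The algorithm is algebraic, and our second result explains why.

\begin{theorem}\label{thm:clique}
Fix integers $L\ge1$ and $\Delta\ge2$.
Given a graph $H$ on $N$ vertices, one can construct in $\Ot(N^{L+1})$ time a set of $O(N^{L+1})$ centres in $\R^4$ whose unit-cube graph has diameter at most $\Delta$ if and only if $H$ has no clique on $2L$ vertices.
For $\Delta=2$, the same holds for unit-ball graphs in $\R^5$.
\end{theorem}

The \emph{combinatorial clique hypothesis}~\cite{abv} states that, for all fixed $k\ge3$ and $\varepsilon>0$, no combinatorial algorithm finds a $k$-clique in $O(N^{k-\varepsilon})$ time.
As usual, ``combinatorial'' is an informal term that excludes fast matrix multiplication and related algebraic methods.
The bounds of~\cite{chan2026} need only the case $k=4$, whereas we use large $k$.
Together with Zhang's algorithm, Theorem~\ref{thm:clique} gives a complete classification.

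\begin{corollary}\label{cor:dichotomy}
Assume the combinatorial clique hypothesis, and fix $d\ge1$ and $\Delta\ge2$.
Then \Diam-$\Delta$ for unit-cube graphs in $\R^d$ has a truly subquadratic combinatorial algorithm if and only if $d\le3$.
\end{corollary}

Our last result applies to all algorithms.
The Strong Exponential Time Hypothesis (SETH)~\cite{ip} states that for every $\varepsilon>0$ there is a $k$ such that $k$-SAT on $m$ variables cannot be solved in $O(2^{(1-\varepsilon)m})$ time.

\begin{theorem}\label{thm:seth}
Assume SETH, and fix $\varepsilon,\theta>0$.
No $O(n^{2-\varepsilon})$-time algorithm distinguishes diameter at most two from diameter three for either of the following classes:
\begin{enumerate}
\item[(a)] intersection graphs of unit cubes in $\R^3$, each obtained from an axis-aligned cube by a rotation through an angle of at most $\theta$;
\item[(b)] unit-ball graphs in $\R^7$.
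\end{enumerate}
\end{theorem}

To our knowledge, these are the first quadratic lower bounds under SETH for \Diam-2 of convex objects in a fixed dimension.
They also rule out approximating the diameter within any constant factor below $3/2$ in truly subquadratic time.
Part~(a) shows that exact alignment is essential to the three-dimensional algorithms of~\cite{chan2026,zhang}.
All our lower bounds use rational numbers of $O(\log n)$ bits.

\paragraph*{Explicit bounds.}
Let $\kappa$ and $\gamma$ be the constants in the theorem of Alman and Vassilevska Williams~\cite{avw}, stated as Theorem~\ref{thm:avw} below.
Theorem~\ref{thm:alg} holds with
\[
 \varepsilon=\frac{\delta\gamma}{160},\qquad \delta=\min\Bigl\{\frac\kappa2,\frac1{10}\Bigr\}.
\]
Theorem~\ref{thm:clique} also limits algebraic algorithms.
An $O(n^c)$-time algorithm for \Diam-2 in $\R^4$ finds $2L$-cliques in $\Ot(N^{c(L+1)})$ time.
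For $c<4/3$ and large $L$, this beats the method of Ne\v set\v ril and Poljak~\cite{np} even if the matrix multiplication exponent is two.

\paragraph*{Proof ideas.}
After a coarse subdivision, a possible middle vertex of a two-edge path constrains each coordinate of only one of the two ends.
We divide the possible second ends into kd-tree cells of $D$ points.
As in the algorithm of Overmars and Yap~\cite{oy} for Klee's measure problem, only the constraints that cut a cell in two coordinates are difficult, and a typical cell has $O(\sqrt{nD})$ of them.
Each leaves at most two coordinates for the first end, so it is a quadrant in one of six coordinate planes.

The central step is to show that three planes which pairwise share a coordinate generate only linearly many approximate neighbourhood types.
The six planes split into two such triples.
Every first end thus has a row type and a column type, and its approximate number of non-neighbours in the cell is one entry of a thin matrix product.
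Only a sparse set of entries is needed, which is the setting of~\cite{avw}.
Section~\ref{sec:quadrants} proves the bound on types, and Section~\ref{sec:algorithm} gives the algorithm.

For Theorem~\ref{thm:clique}, we write a tuple of vertices as a number twice, with opposite digit orders.
Any two positions in two tuples are then covered by two short prefixes or by two short suffixes.
Prefix coverings of this kind were introduced for Klee's measure problem by K\"unnemann~\cite{kunnemann} and by Gorbachev and K\"unnemann~\cite{gk}.
Section~\ref{sec:clique} realizes them with two coordinate pairs.

For Theorem~\ref{thm:seth}, we encode an assignment by the residues of two planar grid points, so that each clause forbids a family of pairs of parallel lines.
Chinese remaindering was used to lower the dimension of SETH-hard problems by Chen~\cite{chen} and by Saha, Xu, and Ye~\cite{sxy}.
Covering a grid by lines is close to the classical 3SUM-hard covering problems, whose hardness beyond 3SUM has recently been studied by Fischer~\cite{fischergeo}.
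We claim no priority for the encoding itself.
Our contribution is its realization by common neighbours, in Section~\ref{sec:seth} and Appendix~\ref{ap:seven}.

\section{Unions of quadrants}\label{sec:quadrants}

Fix integers $1\le g\le D$ and a set $U$ of at most $D$ elements.
A \emph{quadrant system} of size $w\ge1$ is a list of at most $w$ triples $(\xi,\zeta,B)$, where $\xi,\zeta\in\R\cup\{\infty\}$ and $B\subseteq U$.
It assigns to each point of the plane the set
\[
 F(x,y)=\bigcup\{B: (\xi,\zeta,B)\text{ is in the list},\ x\le\xi,\ y\le\zeta\}.
\]
Increasing a coordinate can only shrink this set.
We show that, up to an error of $O(D/g)$ elements, the values of $F$ are arranged along $O(g)$ decreasing sequences.

\subsection{Types in one plane}

\begin{lemma}\label{lem:plane}
For a quadrant system of size $w$, every point $p\in\R^2$ can be given one of $2(g+1)$ colours and an index in $\{1,\ldots,w+1\}$ so that the following hold.
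Call the pair of colour and index the \emph{type} of $p$.
\begin{enumerate}
\item Each type has a representative $R\subseteq U$ such that $|F(p)\mathbin\triangle R|\le4D/g$ for all points $p$ of that type.
\item If $p=(x,y)$ and $p'=(x',y')$ have the same colour and $p$ has the smaller index, then $x<x'$ and $y>y'$.
\end{enumerate}
All representatives can be computed in $\Ot(wD^2)$ time.
After that, the type of a point $p$ and a pointer to a list of $F(p)\mathbin\triangle R$ can be found in $O(\log(wD+1))$ time.
\end{lemma}

\begin{proof}
The finite values $\xi$ divide the plane into at most $w+1$ vertical slabs, each containing its right boundary.
Within a slab, $F$ depends only on $y$ and shrinks as $y$ grows.
The slab therefore splits into at most $D+1$ \emph{tiles} on which $F$ is constant.

Define the \emph{band} of a point to be $\lfloor g|F(p)|/D\rfloor\in\{0,\ldots,g\}$.
If two points lie in the same slab, or are comparable in the coordinatewise order, then their sets are nested.
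If they also lie in the same band, their sets differ in fewer than $D/g$ elements.

\paragraph*{Runs.}
Fix a band.
In every slab that meets the band, choose one tile of the band as its \emph{delegate}.
Scan these slabs from left to right and group them into consecutive runs.
The representative of a run is the set of its first delegate.
Start a new run whenever the set of the next delegate differs from the current representative in at least $3D/g$ elements.

The index of a point is the number of the run containing its slab, among the runs for its band.
Its colour consists of its band and the parity of its index.
The set of a point differs from that of its delegate in fewer than $D/g$ elements, so the first assertion follows.

\paragraph*{Monotonicity.}
Let $p$ and $p'$ have the same colour and indices $i<i'$.
Then $i'\ge i+2$ and $x<x'$.
Suppose that $y\le y'$.
The sets $F(p)$ and $F(p')$ then differ in fewer than $D/g$ elements.

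Let $z=(z_1,z_2)$ be a point of the first delegate of run $i+1$ or of run $i+2$.
Either $z$ lies in the slab of $p'$, or $x<z_1<x'$.
In the latter case, $z\ge p$ if $z_2\ge y$, and $z\le p'$ otherwise.
In every case, $F(z)$ differs from $F(p)$ or from $F(p')$ in fewer than $D/g$ elements.
Hence the representatives of runs $i+1$ and $i+2$ differ in fewer than $3D/g$ elements.
This contradicts the rule for starting a run.

\paragraph*{Computation.}
Sweep the slabs from right to left.
For each element of $U$, maintain the largest $\zeta$ among the triples passed so far that contain it.
Sorting these thresholds gives the tiles of the current slab.
There are $O(wD)$ tiles.
Computing the set, type, and difference list of one tile takes $O(D)$ time, and a point is located by two binary searches.
\end{proof}

\subsection{Three planes that share coordinates}

Now suppose that each of the six coordinate planes of $\R^4$ carries a quadrant system of size $w$.
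A point of $\R^4$ has a type in each plane, namely the type of its projection.

\begin{lemma}\label{lem:three}
Take three coordinate planes, any two of which share a coordinate.
The points of $\R^4$ realize only $O(g^3w)$ triples of types in these planes.
\end{lemma}

\begin{proof}
Fix one colour in each of the three planes, and consider only the points with these colours.
Form a tripartite graph whose parts are the index sets of the three planes.
Join two indices if some point has both of them.
Each realized triple is a triangle of this graph.

Consider two of the planes and their shared coordinate.
By the second assertion of Lemma~\ref{lem:plane}, the index in either plane is a weakly monotone function of this coordinate.
Order the edges between the two parts by increasing value of the coordinate.
Each edge after the first then has an endpoint that has not appeared before, and the same is true for any subsequence of the edges.
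Thus at most $|A|+|A'|$ edges join any two subsets $A,A'$ of the two parts.

It follows that every subgraph on $m$ vertices has at most $2m$ edges, and so has a vertex of degree at most four.
Deleting such a vertex destroys at most six triangles.
The graph therefore has at most $18(w+1)$ triangles.
Summing over the $8(g+1)^3$ choices of colours proves the lemma.
\end{proof}

The planes $12,13,14$ satisfy the hypothesis, as do the planes $23,24,34$.
These two triples exhaust the six planes.
This is the property of dimension four on which the algorithm rests.

\section{A subquadratic algorithm in four dimensions}\label{sec:algorithm}

We use two known tools.
The first is orthogonal range searching~\cite[Chapter~5]{deberg}.
In any fixed dimension, $n$ weighted points can be preprocessed in $\Ot(n)$ time so that the maximum weight in a query box, or the fact that the box is empty, is reported in $\Ot(1)$ time.
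The second computes selected entries of a thin matrix product.

\begin{theorem}[Alman and Vassilevska Williams~\cite{avw}]\label{thm:avw}
There are constants $\kappa,\gamma\in(0,1]$ with the following property.
Let $X\in\{0,1\}^{N\times D}$ and $Y\in\{0,1\}^{D\times N}$, where $D\le N^\kappa$.
Given a set $W$ of at most $N^2/\sqrt D$ positions, the entries of the integer product $XY$ at these positions can be computed in $\Ot(N^2/D^\gamma)$ time.
\end{theorem}

As in the introduction, put $\delta=\min\{\kappa/2,1/10\}$.

\subsection{Covering pairs by orthants}

An \emph{orthant instance} of size $n$ consists of multisets $P,S\subset\R^4$, each of size at most $n$, and at most $n$ \emph{tests}.
A test is a pair $(\alpha,\beta)$ of vectors in $(\R\cup\{\infty\})^4$ such that
\begin{equation}\label{eq:split}
 \alpha_k=\infty\quad\text{or}\quad\beta_k=\infty
 \qquad\text{for every coordinate }k.
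\end{equation}
It \emph{covers} $(p,s)\in P\times S$ if $p\le\alpha$ and $s\le\beta$ coordinatewise.
One range query in dimension eight decides whether a given pair is covered by some test.

\begin{lemma}\label{lem:orthant}
Given an orthant instance of size $n$, we can count, for every $p\in P$, the points $s\in S$ such that $(p,s)$ is covered, in total time $\Ot(n^{2-\delta\gamma/17})$.
\end{lemma}

\begin{proof}
Set
\[
 D=\lfloor n^\delta\rfloor,\qquad
 g=\lfloor D^{\gamma/17}\rfloor,\qquad
 w=\bigl\lceil g\sqrt{nD}\,\bigr\rceil .
\]
We show that the running time is $\Ot(n^2/g)$.
By passing to ranks, with points placed before bounds in case of ties, we may assume that the points of $S$ have distinct values in each coordinate.

\paragraph*{Cells and hard tests.}
Build a kd-tree on $S$ that splits at a median in coordinates $1,2,3,4$ cyclically.
Stop at depth $4j$, where $j$ is the least integer with $16^jD\ge n$.
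The $16^j\le16n/D$ leaf cells are products of half-open intervals.
They partition $\R^4$, and each contains at most $D$ points of $S$.

Call a test \emph{hard} for the cell $I_1\times\cdots\times I_4$ if $\beta_k\in I_k$ for at least two coordinates $k$.
For a fixed pair of coordinates, this condition passes to only one child at every split in either of them.
A test is therefore hard for at most $6\cdot4^j\le24\sqrt{n/D}$ cells.
Consequently, at most $24n/(gD)$ cells have more than $w$ hard tests.
For these cells we query all pairs individually, at total cost $\Ot(n^2/g)$.
The hard tests of all cells can be listed in $O(n^2/D)$ time.

It remains to process one cell with at most $w$ hard tests in $\Ot(nD/g)$ time.
Let $U$ be the set of points of $S$ in the cell.
We write the set of $s\in U$ for which $(p,s)$ is covered as a union of seven sets.

\paragraph*{Tests that are not hard.}
If such a test covers a pair in $P\times U$, then $\beta_l\ge\sup I_l$ in at least three coordinates $l$.
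For $p\in P$ and each coordinate $k$, one range query gives
\[
 \tau_k(p)=\max\{\beta_k:(\alpha,\beta)\text{ is a test},\ p\le\alpha,\ \beta_l\ge\sup I_l\text{ for all }l\ne k\},
\]
with value $-\infty$ if there is no such test.
Let $F_0(p)$ be the set of $s\in U$ such that $s_k\le\tau_k(p)$ for some $k$.
Every $s\in F_0(p)$ forms a covered pair with $p$.
Conversely, if $(p,s)$ is covered by a test that is not hard, then $s\in F_0(p)$.

The set $F_0(p)$ is a union of four prefixes of $U$, one in each coordinate order.
Round their lengths down to multiples of $\lceil D/g\rceil$, and let $R_0(p)$ be the union of the shortened prefixes.
There are $O(g^4)$ possible tuples of rounded lengths.
The discarded parts of the prefixes form a list of at most $4D/g$ points that contains $F_0(p)\mathbin\triangle R_0(p)$.

\paragraph*{Hard tests.}
By~\eqref{eq:split}, a hard test has at most two finite coordinates in $\alpha$.
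Assign it to a coordinate plane $kl$ containing them, and give that plane the triple
\[
 (\alpha_k,\alpha_l,\{s\in U:s\le\beta\}).
\]
Each plane now carries a quadrant system of size $w$.
Write $F_{kl}(p)$ for its value at the projection of $p$, and $R_{kl}(p)$ for the representative supplied by Lemma~\ref{lem:plane}.
For $s\in U$, the pair $(p,s)$ is covered exactly when
\begin{equation}\label{eq:seven}
 s\in F_0(p)\cup\bigcup_{k<l}F_{kl}(p).
\end{equation}

\paragraph*{One thin matrix product.}
The \emph{row} of $p$ consists of its four rounded lengths and its types in the planes $12,13,14$.
Its \emph{column} consists of its types in the planes $23,24,34$.
By Lemma~\ref{lem:three}, only $O(g^7w)$ rows and $O(g^3w)$ columns occur.
We number them by sorting.
Choose an integer $N=O(g^8\sqrt{nD})$ that is at least both counts and at least $\sqrt{nD}$.

A row determines $R_0,R_{12},R_{13},R_{14}$, and a column determines $R_{23},R_{24},R_{34}$.
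Define zero-one matrices by
\begin{align*}
 X[\text{row},s]=1&\iff s\notin R_0\cup R_{12}\cup R_{13}\cup R_{14},\\
 Y[s,\text{column}]=1&\iff s\notin R_{23}\cup R_{24}\cup R_{34},
\end{align*}
and pad them with zeros to sizes $N\times D$ and $D\times N$.
The points of $P$ specify at most $n\le N^2/D$ positions of $XY$.
Also, $D\le n^{\kappa/2}\le N^\kappa$.
Theorem~\ref{thm:avw} computes the entries at these positions in time
\[
 \Ot(N^2/D^\gamma)=\Ot(g^{16}nD^{1-\gamma})=\Ot(nD/g).
\]

\paragraph*{Exact correction.}
The entry for $p$ counts the points of $U$ outside all seven representatives.
Let $E(p)$ be the union of the seven difference lists for $p$.
It has $O(D/g)$ elements.
By~\eqref{eq:seven}, a point $s\notin E(p)$ contributes one to the entry exactly when $(p,s)$ is uncovered.
For each $s\in E(p)$, we subtract its contribution and query the pair $(p,s)$ directly.
This gives the exact count in $\Ot(D/g)$ time per point $p$.

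The remaining work for the cell is $\Ot(n+wD^2+ND)$.
This is $\Ot(n)$, because $D\le n^{1/10}$ and $g^8\le D$.
Summing over the $O(n/D)$ cells completes the proof.
\end{proof}

\subsection{Unit-cube neighbourhoods}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $V$ be the set of centres.
We have $s\in N^2[p]$ exactly when some $q\in V$ satisfies
\begin{equation}\label{eq:middle}
 \max\{p_k,s_k\}-1\le q_k\le\min\{p_k,s_k\}+1
 \qquad\text{for }k=1,\ldots,4.
\end{equation}
For a single pair, this is one range query.

Put $h=\lceil n^{\delta\gamma/153}\rceil$.
In each coordinate, sort $V$ and divide it into at most $h$ consecutive nonempty groups of size at most $\lceil n/h\rceil$.
Let $\ell_a$ and $u_a$ be the smallest and largest values in group $a$.
Call two groups $a<b$ \emph{near} if $u_b-\ell_a\le2$, \emph{far} if $\ell_b-u_a>2$, and \emph{mixed} otherwise.
If $a'<a<b<b'$ and the pair $a,b$ is mixed, then $\ell_{b'}-u_{a'}\ge u_b-\ell_a>2$, so the pair $a',b'$ is far.
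Hence there is at most one mixed pair for each value of $a+b$.
Only $O(n^2/h)$ pairs of vertices lie in equal or mixed groups in some coordinate, and we query these pairs individually.

The other pairs form at most $h^8$ blocks $P\times S$, each specified by the groups of both vertices in all four coordinates.
If the groups are far in some coordinate, no pair in the block satisfies~\eqref{eq:middle}.
Otherwise, we turn the block into an orthant instance with one test for each $q\in V$.

Fix a coordinate $k$, and suppose that $P$ lies in group $a$ and $S$ in group $b$, with $a<b$.
The case $a>b$ is symmetric.
The number $\mu=\ell_a+1$ satisfies $s_k-1\le\mu\le p_k+1$ for all $(p,s)\in P\times S$.
The $k$th condition in~\eqref{eq:middle} is therefore equivalent to
\[
 -p_k\le1-q_k\quad\text{if }q_k\ge\mu,
 \qquad\text{and to}\qquad
 s_k\le q_k+1\quad\text{if }q_k<\mu.
\]
Negate coordinate $k$ of all points in $P$.
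The test for $q$ has $(\alpha_k,\beta_k)=(1-q_k,\infty)$ in the first case and $(\alpha_k,\beta_k)=(\infty,q_k+1)$ in the second.
Thus~\eqref{eq:split} holds, and a pair is covered exactly when it satisfies~\eqref{eq:middle} for some $q$.

Apply Lemma~\ref{lem:orthant} to each block and add up the counts.
The total time is
\[
 \Ot\bigl(n^2/h+h^8n^{2-\delta\gamma/17}\bigr)
 =\Ot\bigl(n^{2-\delta\gamma/153}\bigr)
 =O\bigl(n^{2-\delta\gamma/160}\bigr).
\]
The diameter is at most two exactly when every count equals $n$.
\end{proof}

\section{A quadratic lower bound for combinatorial algorithms}\label{sec:clique}

All our lower bounds use the following standard arrangement; compare~\cite{rv,bringmann}.

\begin{lemma}\label{lem:hubs}
Let a graph have vertex set $P\cup S\cup Q\cup\{h_P,h_S\}$, a disjoint union, and no edge between $P$ and $S$.
Suppose that the neighbourhood of $h_P$ is $P\cup Q\cup\{h_S\}$ and that of $h_S$ is $S\cup Q\cup\{h_P\}$.
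A pair $(p,s)\in P\times S$ is at distance two if it has a common neighbour in $Q$, and at distance three otherwise.
All other pairs are at distance at most two.
\end{lemma}

\begin{proof}
Every other pair lies in the closed neighbourhood of one hub.
The path $p,h_P,h_S,s$ has length three.
No vertex outside $Q$ is adjacent to both $p$ and $s$.
\end{proof}

\paragraph*{Prefixes and suffixes.}
Let $H$ have vertex set $\{0,\ldots,N-1\}$, and put $\Lambda=N^L$.
Let $P$ and $S$ be two copies of the set of ordered $L$-cliques of $H$.
For $p=(p_1,\ldots,p_L)\in P$ and $s=(s_1,\ldots,s_L)\in S$, define integer labels in $[0,\Lambda)$ by
\[
 a_p=\sum_i p_iN^{L-i},\qquad b_p=\sum_i p_iN^{i-1},\qquad
 c_s=\sum_i s_iN^{L-i},\qquad d_s=\sum_i s_iN^{i-1}.
\]
Prescribing a prefix of $p$ is the same as confining $a_p$ to an integer interval.
Prescribing a suffix confines $b_p$ to an interval.
The same holds for $c_s$ and $d_s$.

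A \emph{prefix test} is a pair of integer intervals $(I,J)$ that catches $(p,s)$ when $a_p\in I$ and $c_s\in J$.
A \emph{suffix test} catches $(p,s)$ when $b_p\in I$ and $d_s\in J$.
For each pair of positions $i,j\in\{1,\ldots,L\}$, we create the following tests.
\begin{itemize}
\item If $i+j\le L+1$, create a prefix test for each choice of $(p_1,\ldots,p_i)$ and $(s_1,\ldots,s_j)$ in which $p_i$ and $s_j$ are equal or nonadjacent.
\item If $i+j\ge L+2$, create a suffix test for each choice of $(p_i,\ldots,p_L)$ and $(s_j,\ldots,s_L)$ in which $p_i$ and $s_j$ are equal or nonadjacent.
\end{itemize}
A test prescribes at most $L+1$ vertices in the first case, and $2L+2-i-j\le L$ vertices in the second.
There are at most $L^2N^{L+1}$ tests.
A pair $(p,s)$ escapes all of them exactly when its entries form a clique on $2L$ vertices.

\paragraph*{Realizing the tests with cubes.}
Divide all labels and interval endpoints by $10\Lambda$, so that they lie in $[0,1/10)$.
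Write $I=[I^-,I^+]$ and $J=[J^-,J^+]$, and let $\one=(1,1,1,1)$.
We use the centres
\begin{align*}
 p&\mapsto(a_p,\ -a_p,\ b_p,\ -b_p),\\
 s&\mapsto\bigl(\tfrac32+d_s,\ \tfrac32-d_s,\ \tfrac32+c_s,\ \tfrac32-c_s\bigr),\\
 \text{prefix test }(I,J)&\mapsto\bigl(1+I^-,\ 1-I^+,\ \tfrac12+J^+,\ \tfrac12-J^-\bigr),\\
 \text{suffix test }(I,J)&\mapsto\bigl(\tfrac12+J^+,\ \tfrac12-J^-,\ 1+I^-,\ 1-I^+\bigr),
\end{align*}
and the hubs $h_P=\frac14\one$ and $h_S=\frac54\one$.
Let $Q$ be the set of centres of the tests.

A prefix test is within distance one of $p$ in the last two coordinates automatically.
In the first two, the conditions are $I^-\le a_p$ and $a_p\le I^+$.
For $s$, the first two coordinates are automatic, and the last two give $c_s\le J^+$ and $J^-\le c_s$.
Suffix tests behave in the same way with the two coordinate pairs exchanged.
Hence a test is a common neighbour of $p$ and $s$ exactly when it catches $(p,s)$.

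The coordinates of $P$, $Q$, and $S$ lie in $(-0.1,0.1)$, $(0.4,1.1)$, and $(1.4,1.6)$, respectively.
The hypotheses of Lemma~\ref{lem:hubs} follow.
The diameter is at most two exactly when $H$ has no clique on $2L$ vertices.
For $L=1$, the graph distance between $p$ and $s$ records adjacency in the arbitrary graph $H$.
In particular, radius-two neighbourhoods in $\R^4$ have unbounded VC-dimension.

\paragraph*{Larger thresholds.}
For $\Delta>2$, add the translates $P_i=P-i\one$ for $1\le i\le\Delta-2$, and put $P_0=P$.
Each $P_i$ is a clique.
For $i\ge1$, its vertices have neighbours only in $P_i$ and in the adjacent translates.
The vertex $p-i\one$ is adjacent to $p'-(i-1)\one$ exactly when $p'\le p$ coordinatewise.
Since the coordinates come in opposite pairs, this means $p'=p$.

A path from $p-(\Delta-2)\one$ to $s$ needs at least $\Delta-2$ edges to reach $P$, and with exactly this many it arrives at $p$.
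It then needs at least two more edges.
The distance is thus at most $\Delta$ exactly when some test catches $(p,s)$.
By Lemma~\ref{lem:hubs}, all remaining pairs are at distance at most $\Delta$.
This proves Theorem~\ref{thm:clique} for cubes.
Appendix~\ref{ap:five} realizes the same tests with unit balls in $\R^5$.

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
Appending zero coordinates embeds an instance in any higher dimension.
For $d\le3$, the combinatorial Las Vegas algorithm of~\cite[Theorem~2]{zhang} runs in expected time $O(n^{2-\varepsilon_\Delta})$ for some $\varepsilon_\Delta>0$.
For $d\ge4$, a combinatorial $O(n^{2-\varepsilon})$-time algorithm with $\varepsilon<1$ would detect $2L$-cliques in $O(N^{(2-\varepsilon)(L+1)})$ time.
The exponent is below $2L$ when $L>2/\varepsilon$.
\end{proof}

\section{Quadratic lower bounds under SETH}\label{sec:seth}

The tests of Section~\ref{sec:clique} read each side in only two orders.
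Balls and rotated cubes can read a planar grid in many directions, which is enough to express an arbitrary clause.

\subsection{Covering pairs of grid points by pairs of lines}

A \emph{line instance} consists of positive integers $M$ and $T$, with $B=TM$, and a set of integer triples $(t,c,c')$ satisfying $0\le t<T$ and $0\le c,c'<B$.
Let $P$ and $S$ be two copies of $\{0,\ldots,M-1\}^2$.
A triple \emph{catches} the pair $p=(x,y)$, $s=(x',y')$ if
\[
 y+tx=c\qquad\text{and}\qquad y'+tx'=c'.
\]

\begin{lemma}\label{lem:lines}
Fix integers $k,\ell\ge1$.
A $k$-CNF formula on $m$ variables can be converted into a line instance in which every pair is caught if and only if the formula is unsatisfiable.
The instance has $B=2^{\Theta(m)}$.
Its number of grid points and triples is $O(m^k2^{(1+k/\ell)m/2})$, and the conversion takes this much time up to a factor polynomial in $m$.
\end{lemma}

\begin{proof}
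Put $b=\lceil m/(4\ell)\rceil$.
Split the variables into four groups, each consisting of $\ell$ blocks of at most $b$ variables.
Assign distinct primes in $[2^b,2^{b+1}]$ to the blocks.
They exist for all sufficiently large $m$ and can be found by a sieve.
Let $M=2^{(b+1)\ell}$ and $T=2^{(b+1)k}$.

A pair $(p,s)$ defines an assignment as follows.
The four groups read the integers $y$, $x+y$, $y'$, and $x'+y'$, respectively.
Each block reduces its integer modulo its prime and takes the lowest bits of the residue as the values of its variables.
Every assignment arises.
Indeed, the primes of one group have product at most $M$, so the Chinese remainder theorem lets us choose first $y$ and $y'$, and then $x$ and $x'$.

A clause involves at most $k$ blocks.
Choose $0\le t<T$ congruent to $0$ modulo the primes of its blocks in the first and third groups, and to $1$ modulo those in the second and fourth.
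Modulo each of these primes, $y+tx$ or $y'+tx'$ is congruent to the integer read by the block.
The two numbers $c=y+tx$ and $c'=y'+tx'$ lie in $[0,B)$ and therefore determine all variables of the clause.
Include every triple $(t,c,c')$ whose decoded values falsify the clause.

A pair is caught exactly when its assignment falsifies some clause.
There are $O(m^k)$ distinct clauses, each contributing at most $B^2$ triples.
Finally, $B=2^{(b+1)(\ell+k)}=\Theta(2^{(1+k/\ell)m/4})$.
\end{proof}

Suppose that we can represent each grid point and each triple by one object and add two hubs, so that Lemma~\ref{lem:hubs} applies and common neighbours in $Q$ are exactly the catching triples.
Then the diameter is three if and only if the formula is satisfiable.
Given an $O(n^{2-\varepsilon})$-time algorithm with $\varepsilon<1$, choose $\ell\ge4k/\varepsilon$.
Since $(1+\varepsilon/4)(1-\varepsilon/2)\le1-\varepsilon/4$, we solve $k$-SAT in $2^{(1-\varepsilon/4)m}m^{O(1)}$ time for every fixed $k$, contrary to SETH.
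It remains to give the two representations.
We treat cubes here and balls in Appendix~\ref{ap:seven}.
Throughout, $B$ is sufficiently large.

\subsection{Slightly rotated cubes}

A grid point will be a cube with a horizontal top or bottom edge.
A triple will be a tilted cube whose lowest and highest vertices barely cross the planes of these edges.

Use coordinates $(X,Y,Z)$, with $Z$ vertical, in which the axis-aligned unit cubes are the translates of
\[
 K=\bigl\{|X|\le\tfrac12,\ |Y|+|Z|\le\tfrac1{\sqrt2}\bigr\}.
\]
This cube has a top edge and a bottom edge parallel to the $X$-axis.
Put $\phi=\min\{\theta/2,\pi/6\}$.
Let $K'$ be the cube spanned from the origin by
\[
 (\cos\phi,\ 0,\ \sin\phi)
 \qquad\text{and}\qquad
 \tfrac1{\sqrt2}(-\sin\phi,\ \pm1,\ \cos\phi).
\]
It is a translate of $K$ rotated through the angle $\phi$.
All three edge vectors have vertical component at least $\sin\phi$.
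The origin is thus its unique lowest vertex, and its unique highest vertex is $(\xi,0,h)$, where $\xi=\cos\phi-\sqrt2\sin\phi$ and $h=\sin\phi+\sqrt2\cos\phi>1$.
Define
\[
 C=\frac2{\sin\phi},\qquad
 \eta=\frac1{(8C+16)B^2},\qquad
 \lambda=\frac\eta{4C+8}.
\]

\paragraph*{The cubes.}
\begin{itemize}
\item For $p=(x,y)$, take a copy of $K$ rotated about a vertical axis.
Its top edge has midpoint $(0,\eta y,0)$ and lies on the horizontal line $Y=\eta(y+4TxX)$.
\item For $s=(x',y')$, take a copy of $K$ rotated about a vertical axis.
Its bottom edge has midpoint $(\xi,\eta y',h-2\lambda)$ and lies on the horizontal line $Y=\eta(y'+4Tx'(X-\xi))$.
\item For a triple $q=(t,c,c')$, put $u=t/(4T)\in[0,1/4)$.
Rotate $K'$ slightly about the $X$-axis until its highest vertex has $Y$-coordinate $\eta(c'-c)$.
Then translate it by $(u,\eta c,-\lambda)$.
\item The hubs are $h_P=K'-(0,0,\frac1{10})$ and $h_S=K'+(0,0,\frac1{10})$.
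\end{itemize}
The rotations in the first three items have angle $O(\eta B)=o(1)$.
Every cube is therefore within angle $\theta$ of the axis-aligned orientation.

The lowest vertex of the cube $q$ is $v=(u,\eta c,-\lambda)$.
Its highest vertex is $v'=(\xi+u,\eta c',z)$, where
\[
 z=\sqrt{h^2-\eta^2(c'-c)^2}-\lambda\in\bigl[h-\tfrac32\lambda,\ h-\lambda\bigr],
\]
because $\eta^2B^2=\lambda/2$.
Thus $v$ lies at depth $\lambda$ below the plane of the top edges of $P$.
The vertex $v'$ lies at height between $\lambda/2$ and $\lambda$ above the plane of the bottom edges of $S$.
The edge vectors of $q$ have vertical component at least $1/C$.
Hence a point of $q$ whose height differs by $\rho$ from that of $v$, or of $v'$, is within distance $C\rho$ of that vertex.

\paragraph*{Intersections.}
At $X=u$, the top edge of $p$ has $Y$-coordinate $\eta(y+tx)$.
If $y+tx=c$, then $v$ lies directly below this edge and away from its ends.
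It is inside $p$, at distance at least $\lambda/4$ from the boundary.

If $y+tx\ne c$, the horizontal distance from $v$ to the line of the edge is at least $\eta/2$.
Suppose that points $a\in p$ and $a'\in q$ are within distance $\lambda$.
Then $a$ is at depth at most $2\lambda$ below the edge, so its horizontal distance from the line is at most $2\lambda$.
Also, $a'$ is at most $2\lambda$ higher than $v$, so $\|a'-v\|\le2C\lambda$.
The horizontal distance from $v$ to the line is then at most $(2C+3)\lambda<\eta/2$, a contradiction.
Thus $p$ and $q$ are more than $\lambda$ apart.

Reflecting the vertical direction gives the same two conclusions for $s$ and $v'$, according to whether $y'+tx'=c'$.
The common neighbours of $p$ and $s$ in $Q$ are therefore exactly the catching triples.

The cubes of $P$ lie in $Z\le0$ and those of $S$ in $Z\ge h-2\lambda$, so they are disjoint.
The lowest vertex of $h_P$ lies in every cube of $P$, and its highest vertex is below every cube of $S$.
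The corresponding statements hold for $h_S$.
Both hubs and all cubes of $Q$ have their centres within $1/4+o(1)$ of the centre of $K'$, so they all contain that point.
These four statements hold with a constant margin, and Lemma~\ref{lem:hubs} applies.

\paragraph*{Rational coordinates.}
All intersections and separations used above survive if every point of every cube moves by less than $\lambda/10$.
Return to the original axes.
Round each translation vector, and the Cayley parameters of each rotation, to $O(\log B)$ bits.
The Cayley transform maps rational parameters to rational rotation matrices, and it is Lipschitz.
We obtain exact unit cubes with rational vertices and the required adjacencies.
This proves Theorem~\ref{thm:seth}(a).

\section{Conclusion}

For combinatorial algorithms, three is the last dimension in which unit-cube graphs admit truly subquadratic diameter tests, assuming the combinatorial clique hypothesis.
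Algebraic methods reach dimension four at threshold two.
Under SETH, no method handles threshold two for slightly rotated cubes in $\R^3$ or for unit balls in $\R^7$.

Two gaps remain at threshold two.
We do not know whether unrestricted algorithms can be truly subquadratic for axis-aligned unit cubes in every fixed dimension $d\ge5$.
For unit balls, dimensions three and four are open even for combinatorial algorithms, and dimensions five and six are open for unrestricted ones.

\appendix

\section{Unit balls in five dimensions}\label{ap:five}

We realize the prefix and suffix tests of Section~\ref{sec:clique}, using the unscaled integer labels in $[0,\Lambda)$.
For an integer interval $I=[I^-,I^+]$, put $m_I=(I^-+I^+)/2$ and $r_I=(I^+-I^-+1)/2$.
For an integer $a$, the quantity $(a-m_I)^2-r_I^2$ is at most $-1/4$ if $a\in I$, and at least $1/4$ otherwise.

Let $\sigma=1/(A\Lambda^2)$, where $A$ is a sufficiently large integer constant.
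Write $\R^5=\R^2\times\R^3$.
In the first factor, take
\[
 P_*=(-\tfrac45,0),\qquad S_*=(\tfrac45,0),\qquad
 E_*=(0,\tfrac35),\qquad F_*=(0,-\tfrac35).
\]
Define the unit vectors $n_{PE}=E_*-P_*$, $n_{PF}=F_*-P_*$, $n_{SE}=E_*-S_*$, and $n_{SF}=F_*-S_*$.
The centres for $p$, for $s$, for a prefix test $e=(I,J)$, and for a suffix test $f=(I,J)$ are
\begin{align*}
 p&\mapsto(P_*+\pi_p;\ \sigma^2b_p,\ 0,\ \sigma^3a_p),&
 s&\mapsto(S_*+\pi_s;\ 0,\ \sigma^2c_s,\ \sigma^3d_s),\\
 e&\mapsto(E_*+\pi_e;\ 0,\ \sigma^2m_J,\ \sigma^3m_I),&
 f&\mapsto(F_*+\pi_f;\ \sigma^2m_I,\ 0,\ \sigma^3m_J).
\end{align*}
Each correction $\pi\in\R^2$ is determined by two independent linear equations:
\begin{align*}
 2\langle n_{PE},\pi_p\rangle&=\sigma^4b_p^2,&
 2\langle n_{PF},\pi_p\rangle&=0,\\
 2\langle n_{SF},\pi_s\rangle&=\sigma^4c_s^2,&
 2\langle n_{SE},\pi_s\rangle&=0,\\
 2\langle n_{PE},\pi_e\rangle&=-\sigma^4m_J^2-\sigma^6r_I^2,&
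 2\langle n_{SE},\pi_e\rangle&=-\sigma^4r_J^2,\\
 2\langle n_{SF},\pi_f\rangle&=-\sigma^4m_I^2-\sigma^6r_J^2,&
 2\langle n_{PF},\pi_f\rangle&=-\sigma^4r_I^2.
\end{align*}
All corrections are rational and have length $O(\sigma^4\Lambda^2)$.
Expanding the squared distances gives
\begin{align*}
 \|p-e\|^2&=1+\sigma^6\bigl((a_p-m_I)^2-r_I^2\bigr)+O(\sigma^8\Lambda^4),\\
 \|s-e\|^2&=1+\sigma^4\bigl((c_s-m_J)^2-r_J^2\bigr)+O(\sigma^6\Lambda^2+\sigma^8\Lambda^4),\\
 \|p-f\|^2&=1+\sigma^4\bigl((b_p-m_I)^2-r_I^2\bigr)+O(\sigma^6\Lambda^2+\sigma^8\Lambda^4),\\
 \|s-f\|^2&=1+\sigma^6\bigl((d_s-m_J)^2-r_J^2\bigr)+O(\sigma^8\Lambda^4).
\end{align*}
For large $A$, each error term is smaller in absolute value than the term preceding it.
A test is therefore adjacent to both $p$ and $s$ exactly when it catches $(p,s)$.

Place $h_P$ and $h_S$ at $-2/5$ and $2/5$ on the first coordinate axis.
Up to perturbations of size $O(1/A)$, each hub is at distance $2/5$ from its own side, $\sqrt{13}/5$ from the tests, $4/5$ from the other hub, and $6/5$ from the opposite side.
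The two sides are at distance about $8/5$.
Lemma~\ref{lem:hubs} applies, which completes the proof of Theorem~\ref{thm:clique}.

\section{Unit balls in seven dimensions}\label{ap:seven}

We realize a line instance from Section~\ref{sec:seth}.
Write $\R^7=\R\times\R^2\times\R^2\times\R^2$, and put $\eta=1/(AB^3)$ for a sufficiently large integer constant $A$.
For a triple $q=(t,c,c')$, let $\nu=1+t^2\le B^2$ and $e=(1-t^2,2t)/\nu$.
The vector $e$ has length one, and
\begin{equation}\label{eq:double}
 \tfrac12\bigl\langle(y^2-x^2,\,2xy),\,e\bigr\rangle
 =\frac{(y+tx)^2}{\nu}-\frac{x^2+y^2}2.
\end{equation}
Use the rational centres
\begin{align*}
 p&\mapsto\Bigl(-\tfrac45+\tfrac5{16}\eta^2(x^2+y^2);\ \ -\tfrac5{12}\eta^2(y^2-x^2,\,2xy);\ \ \eta(y,x);\ \ 0\Bigr),\\
 s&\mapsto\Bigl(\tfrac45-\tfrac5{16}\eta^2(x'^2+y'^2);\ \ -\tfrac5{12}\eta^2(y'^2-x'^2,\,2x'y');\ \ 0;\ \ \eta(y',x')\Bigr),\\
 q&\mapsto\Bigl(\frac{5\eta^2(c^2-c'^2)}{16\nu};\ \ \Bigl(\frac35-\frac{5\eta^2(c^2+c'^2+1)}{12\nu}\Bigr)e;\ \ \frac{\eta c}\nu(1,t);\ \ \frac{\eta c'}\nu(1,t)\Bigr).
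\end{align*}
By~\eqref{eq:double}, up to errors of size $O(\eta^4B^4)$, the four factors contribute the following amounts to $\|p-q\|^2$:
\begin{gather*}
 \frac{16}{25}+\eta^2\Bigl(\frac{c^2-c'^2}{2\nu}-\frac{x^2+y^2}2\Bigr),\qquad
 \frac9{25}+\eta^2\Bigl(\frac{(y+tx)^2}\nu-\frac{x^2+y^2}2-\frac{c^2+c'^2+1}{2\nu}\Bigr),\\
 \eta^2\Bigl(x^2+y^2-\frac{2c(y+tx)}\nu+\frac{c^2}\nu\Bigr),\qquad
 \eta^2\,\frac{c'^2}\nu.
\end{gather*}
Their sum gives
\[
 \|p-q\|^2=1+\frac{\eta^2}\nu\Bigl((y+tx-c)^2-\frac12\Bigr)+O(\eta^4B^4).
\]
The error is $O(\eta^2/(A^2B^2))$, which is below $\eta^2/(2\nu)$ for large $A$.
Since $y+tx-c$ is an integer, $p$ and $q$ are adjacent exactly when $y+tx=c$.

Negating the first coordinate and exchanging the last two factors swaps the formulas for $p$ and $s$, and swaps $c$ and $c'$.
Thus $s$ and $q$ are adjacent exactly when $y'+tx'=c'$.

Place the hubs at $-2/5$ and $2/5$ on the first coordinate axis.
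Up to $o(1)$, their distances to $P$, $Q$, $S$, and each other are those listed in Appendix~\ref{ap:five}, as is the distance between $P$ and $S$.
Lemma~\ref{lem:hubs} applies, and Theorem~\ref{thm:seth}(b) follows.

\end{document}
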